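\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\hD}{\widehat D}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title[The strict scaling Hausdorff--Young inequality]{A Short Proof of the Strict Scaling Hausdorff--Young Inequality for Quantum $az+b$}
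\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Wu and Yang that the scaling Fourier transform of the real quantum $az+b$ group has norm $H_{p,\theta}(\bG)<1$ for all $0<q<1$, $1<p<2$ and $0<\theta<1$.
If the norm were one, a functional norming the transform would take the value one on its scaling-invariant part, by the maximum principle.
Perturbing a single coefficient in Stein's interpolation theorem shows that this value is zero.
We also recover their description of the parameters in Young Region~II at which scaling convolution has norm one.
\end{abstract}

\maketitle

\section{Introduction}

Whether the constant one in the Hausdorff--Young inequality can be lowered depends on the group.
Kunze \cite{Kun58} established the inequality on unimodular groups in 1958.
On the real line, the constant was lowered by Babenko \cite{Bab61} in 1961 and determined for all exponents by Beckner \cite{Bec75} in 1975.
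In 1977, Fournier \cite{Fou77} showed that it can be lowered on every unimodular group without compact open subgroups.
Sharp constants in several noncommutative cases were found recently by Qiu and Xiong \cite{QX}.

For the locally compact quantum groups of Kustermans and Vaes \cite{KV00,KV03}, the Hausdorff--Young inequality is due to Cooney \cite{Coo10} and Caspers \cite{Cas13}, and Young's inequality to Liu, Wang and Wu \cite{LWW17}.
Youn \cite{Youn} found that on a compact quantum group the Hausdorff--Young inequality survives a one-parameter twist of the Fourier transform.
Wu and Yang \cite{WY} used the scaling group to define this twist on any locally compact quantum group $\bG$.
They obtained contractions $\cF_p^{(\theta)}:L^p(\bG)\to L^{p'}(\widehat\bG)$ for $1\le p\le2$ and $0\le\theta\le1$, whose norms they denote by $H_{p,\theta}(\bG)$.
For Woronowicz's quantum $az+b$ group \cite{Wor01} with parameter $0<q<1$, the untwisted norm $H_{p,0}(\bG)$ is one \cite{WYsharp}.
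The main theorem of \cite{WY}, Proposition~9.3 there, says that nevertheless
\begin{equation}\label{eq:main}
 H_{p,\theta}(\bG)<1\qquad(1<p<2,\quad 0<\theta<1).
\end{equation}
Strict Young inequalities for this quantum group follow from it.

The proof in \cite{WY}, the only earlier one we know, has two halves.
The first uses Harnack's inequality and the Clarkson--McCarthy inequality to show that the transform of a near-extremizer is almost scaling-invariant.
Averaging then compares $H_{p,\theta}$ with the norm $H_p^{\mathrm{fix}}$ on invariant inputs.
The second half bounds $H_p^{\mathrm{fix}}$ by bilinear interpolation and shows that the bound is below one for $p$ close to $1$.
A further interpolation, between complemented subspaces, carries strictness to the other exponents.

In this paper, we prove \eqref{eq:main} directly at the given exponent (Theorem~\ref{thm:main}).
Suppose that $\cF_p^{(\theta)}$ has norm one, and norm it by a functional $L$ on the space of \emph{operators} from $L^p$ to $L^{p'}$.
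The maximum principle gives $L(A)=1$, where $A$ is the scaling-invariant part of the transform.
Now $A$ is an absolutely convergent combination of elementary maps $V_j$.
At the $L^1$ endpoint there is room to add a fixed multiple $\delta_jV_j$ without exceeding norm one.
Interpolation turns this into
\[
 \|A+\eta\,\delta_j\varepsilon^{2/p'}V_j\|_{p\to p'}\le1+\varepsilon
 \qquad(\varepsilon>0,\quad|\eta|=1).
\]
Since $2/p'<1$, letting $\varepsilon\to0$ gives $L(V_j)=0$ for all $j$.
Hence $L(A)=0$, a contradiction.
The argument needs no near-extremizers, uniform convexity, Harnack inequality or bilinear interpolation, and no transfer of strictness between exponents.

Several ingredients come from \cite{WY}: the idea of isolating the invariant part, the endpoint bounds for that part, and the observation that the quantum exponential has mean of modulus less than one on each circle.
We prove all of them below.
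Combining a norming functional with the maximum principle is classical, see \cite{TW67}, and \cite{WY} does so for vectors in $L^{p'}$.
Our contribution is to norm the operator itself, and to obtain strictness from the perturbation above.
We do not treat the results of \cite{WY} on equality cases, the other Young regions or Nikolskii inequalities.

Section~2 fixes notation and describes the quantum group.
In Section~3, we write the scaling Fourier transform in matrix form and check that it is a contraction.
Section~4 contains the proof of \eqref{eq:main}.
In Section~5, we derive the result on scaling convolution in Young Region~II.

\section{Preliminaries}

\subsection{Schatten classes}
Let $\cH=\ell^2(\bZ^2)$, with orthonormal basis $(e_{k,\ell})$.
We write $S_p$ for its Schatten classes and $\|\cdot\|_\infty$ for the operator norm.
For an arbitrary matrix $Y$ indexed by $\bZ^2$, the norm $\|Y\|_p\in[0,\infty]$ is the supremum of the norms of its finite compressions.
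A matrix is \emph{finite} if it has finitely many nonzero entries.
For a linear map $T$ from finite matrices to matrices, put
\[
 \|T\|_{p\to p'}=\sup\{\|T(X)\|_{p'}: X\text{ finite},\ \|X\|_p\le1\}.
\]
When this number is finite, we identify $T$ with its extension to $S_p$.
We use Stein's theorem \cite{Ste56} in the following form; see \cite[Chapter 2]{Sim05} for interpolation of Schatten classes.

\begin{proposition}[Stein interpolation]\label{prop:stein}
Suppose that $T_z$, $0\le\Re z\le1$, are linear maps as above, and that for finite $X$ every entry of $T_z(X)$ is bounded and continuous on the strip and holomorphic inside it.
If $\|T_{it}\|_{1\to\infty}\le1$ and $\|T_{1+it}\|_{2\to2}\le M$ for all $t\in\bR$, then
\[
 \|T_{2/p'}\|_{p\to p'}\le M^{2/p'},\qquad 1<p<2.
\]
\end{proposition}

In our applications every entry is a finite linear combination of functions $e^{cz}$ with $c\in\bR$, so the regularity hypothesis holds.

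\subsection{Locally compact quantum groups}
Let $\bG$ be a locally compact quantum group with von Neumann algebra $\cM$, left Haar weight $\varphi$, scaling group $\tau$ and multiplicative unitary $W\in\cM\overline\otimes\widehat\cM$.
Hats denote the dual objects.
Put $\lambda(\omega)=(\omega\otimes\iota)(W)$ for $\omega\in\cM_*$, and $x\varphi=\varphi(\,\cdot\,x)$.
From the general theory \cite{KV00,KV03} we need the identity $(\tau_t\otimes\hat\tau_t)(W)=W$ and the three facts
\begin{equation}\label{eq:three}
 \|\lambda(\omega)\|\le\|\omega\|,\qquad
 \|\hat\tau_{i/2}(\lambda(\omega))\|\le\|\omega\|,\qquad
 \hat\varphi\bigl(\lambda(x\varphi)^*\lambda(x\varphi)\bigr)=\varphi(x^*x).
\end{equation}
The first holds because $W$ is unitary.
The second holds because the dual antipode $\widehat R\hat\tau_{-i/2}$ sends $(\omega\otimes\iota)(W^*)$ to $\lambda(\omega)$, where $\widehat R$ is an isometry commuting with $\hat\tau$.
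The third is the Plancherel identity, valid when $\varphi(x^*x)<\infty$ and $x\varphi$ extends to an element of $\cM_*$.

\subsection{Quantum $az+b$}
From now on $0<q<1$, and $\bG$ is the real quantum $az+b$ group \cite[Appendix A]{Wor01}.
Its structure is computed in \cite[Section 5]{VD01}, \cite[Theorem 4.2]{PS03} and \cite[Section 7.2]{Kra22}.
We state it in the coordinates and normalization of \cite[Section 4]{WYsharp}, which are those of \cite{WY}.

Both $\cM$ and $\widehat\cM$ are $\cB(\cH)$.
The generators are
\[
 ae_{k,\ell}=q^ke_{k,\ell-1},\qquad be_{k,\ell}=q^\ell e_{k+1,\ell},
\]
with $\Delta(a)=a\otimes a$ and $\Delta(b)=a\otimes b\dotplus b\otimes1$.
Define diagonal operators by
\[
 De_{k,\ell}=q^{2(\ell-k)}e_{k,\ell},\qquad
 \hD e_{k,\ell}=q^{2(\ell-1)}e_{k,\ell},\qquad
 Qe_{k,\ell}=q^ke_{k,\ell}.
\]
The weights $\varphi$ and $\hat\varphi$ have densities $D$ and $\hD$ with respect to $\Tr$, and $\tau_t=\Ad Q^{-2it}$.
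In particular, the scaling constant is one.
The spaces $L^p(\bG)$ and $L^p(\widehat\bG)$ are both $S_p$, with embeddings $x\mapsto xD^{1/p}$ and $y\mapsto y\hD^{1/p}$.
Writing $\omega_X=\Tr(X\,\cdot\,)$, we have $\|\omega_X\|=\|X\|_1$ and $x\varphi=\omega_{xD}$.

For $j\in\bZ$, the function
\begin{equation}\label{eq:f}
 f_j(\zeta)=\prod_{m=0}^\infty\frac{1+q^{j+2m}\zeta^{-1}}{1+q^{j+2m}\zeta}
\end{equation}
is meromorphic on $\bC\setminus\{0\}$ and has modulus one on the unit circle $\T$.
Let $\sum_nc_{n,j}\zeta^n$ be its Fourier series on $\T$.
The quantum exponential is $F_q(q^j\zeta)=f_j(\zeta)$ for $\zeta\in\T$, and
\[
 W=F_q(b\otimes b)\,\chi(a\otimes1,1\otimes a),\qquad
 \chi(q^k\zeta,q^d\xi)=\zeta^d\xi^k\quad(\zeta,\xi\in\T).
\]
The factor $\chi$ sends $e_{k,\ell}\otimes e_{d,v}$ to $e_{k,\ell-d}\otimes e_{d,v-k}$.
On the latter vector, $|b\otimes b|$ equals $q^{\ell+v-k-d}$, and the phase of $b\otimes b$ raises both first indices by one.
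Therefore
\begin{equation}\label{eq:W}
 W(e_{k,\ell}\otimes e_{d,v})=\sum_{n\in\bZ}c_{n,\,\ell+v-k-d}\;e_{k+n,\ell-d}\otimes e_{d+n,v-k}.
\end{equation}
This shows that $W$ commutes with $Q^{-2it}\otimes Q^{2it}$, and so $\hat\tau_t=\Ad Q^{2it}$.

\section{Scaling Fourier transform}

In this section, we place the scaling Fourier transforms in one analytic family and compute its matrix.
Put $\kappa_p=1/p-1/2$.

\begin{definition}[{\cite[Definition 3.1]{WY}}]
For $1\le p\le2$ and $0\le\theta\le1$, set
\[
 \cF_p^{(\theta)}(xD^{1/p})=\hat\tau_{i\kappa_p\theta}(\lambda(x\varphi))\,\hD^{1/p'},
 \qquad H_{p,\theta}(\bG)=\|\cF_p^{(\theta)}\|_{p\to p'}.
\]
\end{definition}

We take $x$ finite.
The larger analytic core of \cite{WY} gives the same norm.
Indeed, the finite compressions $x_N$ of a core element $x$ satisfy $\|x_ND^{1/p}\|_p\le\|xD^{1/p}\|_p$ and $\|x_N\varphi-x\varphi\|\to0$, so their transforms converge entrywise to that of $x$.

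For $z,w\in\bC$ and finite $X$, define the matrix
\[
 T_{z,w}(X)=Q^{-w}\,\lambda(\omega_{XD^{z/2}})\,Q^{w}\hD^{z/2}.
\]
Since $2\kappa_p=1-2/p'$, we have
\begin{equation}\label{eq:FT}
 \cF_p^{(\theta)}=T_{\sigma,\,\theta(1-\sigma)},\qquad\sigma=2/p'.
\end{equation}
The next bound and its proof follow \cite{Youn} and \cite[Proposition 3.4]{WY}.

\begin{proposition}\label{prop:contraction}
Suppose that $1\le p\le2$, $\Re z=2/p'$ and $0\le\Re w\le1-\Re z$.
Then $\|T_{z,w}\|_{p\to p'}\le1$.
\end{proposition}
\begin{proof}
The imaginary parts of $z$ and $w$ multiply the input and output by diagonal unitaries, so they do not affect the norm.
The cases $(z,w)=(0,0)$, $(0,1)$ and $(1,0)$ are the three facts \eqref{eq:three}.
The three-lines theorem in $w$ gives the cases $(0,\theta)$ with $0\le\theta\le1$.
Proposition~\ref{prop:stein}, applied to $z\mapsto T_{z,\theta(1-z)}$, gives the rest.
\end{proof}

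Each of the two families
\[
 E^n_{k,d,\ell}=|e_{k,\ell+d}\rangle\langle e_{k+n,\ell}|,\qquad
 \hE^n_{k,d,\ell}=|e_{d+n,\ell}\rangle\langle e_{d,\ell+k}|,\qquad(n,k,d,\ell)\in\bZ^4,
\]
lists every matrix unit exactly once.
We use the first for inputs and call $n$ the \emph{degree} of $E^n_{k,d,\ell}$.
For $X=E^n_{k,d,\ell}$ we have $\omega_X(y)=\langle ye_{k,\ell+d},e_{k+n,\ell}\rangle$.
By \eqref{eq:W}, the operator $\lambda(\omega_X)$ sends $e_{d,v}$ to $c_{n,\,\ell+v-k}\,e_{d+n,v-k}$ and kills $e_{d',v}$ for $d'\ne d$.
Put $j=\ell+v-k$.
The powers of $D$, $\hD$ and $Q$ contribute $q^{z(\ell-k-n)}$, $q^{z(v-1)}$ and $q^{-nw}$, respectively.
Hence
\begin{equation}\label{eq:kernel}
 T_{z,w}(E^n_{k,d,\ell})=q^{-nw}\sum_{j\in\bZ}q^{z(j-n-1)}c_{n,j}\,\hE^n_{k,d,j-\ell}.
\end{equation}

Let $P_n$ be the coordinate projection onto the inputs of degree $n$.
It is contractive on every $S_p$, because $P_n(X)$ is the mean of $q^{-int}Q^{-it}XQ^{it}$ over a period in $t$.

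\section{Strictness of the scaling Hausdorff--Young inequality}

In this section, we prove \eqref{eq:main}.
Let $V_j$ be the linear map that sends $E^0_{k,d,\ell}$ to $\hE^0_{k,d,j-\ell}$ and kills the matrix units of nonzero degree.
By \eqref{eq:kernel}, the scaling-invariant part of the family is, entrywise,
\begin{equation}\label{eq:A}
 A_z:=T_{z,0}P_0=\sum_{j\in\bZ}q^{z(j-1)}c_{0,j}\,V_j.
\end{equation}
Parts (1) and (2) of the following lemma appear, in slightly different form, in the proofs of \cite[Lemma 9.2 and Proposition 9.3]{WY}.

\begin{lemma}\label{lem:zero}
The following statements hold.
\begin{enumerate}
\item $\|\sum_jg(j)V_j\|_{1\to\infty}\le\sup_j|g(j)|$ for every bounded sequence $g$.
\item $\delta_j:=1-|c_{0,j}|>0$ for every $j\in\bZ$.
\item For $1<p<2$ and $z=\sigma\in(0,1)$, the series \eqref{eq:A} converges absolutely in $\cB(S_p,S_{p'})$.
\end{enumerate}
\end{lemma}
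\begin{proof}
(1) Define $W_g$ by \eqref{eq:W}, with $c_{0,j}$ replaced by $g(j)$ and the other coefficients by zero.
It is a weighted permutation of the basis, so $\|W_g\|=\sup|g|$.
The computation leading to \eqref{eq:kernel} gives $\sum_jg(j)V_j(X)=(\omega_X\otimes\iota)(W_g)$, which has norm at most $\|X\|_1\|W_g\|$.

(2) We have $\sum_n|c_{n,j}|^2=1$.
If $|c_{0,j}|=1$, then $f_j$ is a nonzero constant on $\T$, and hence on $\bC\setminus\{0\}$.
But $f_j(-q^{j+2m})=0$ for large $m$, by \eqref{eq:f}.

(3) The map $V_j$ sends the matrix units of degree zero to distinct matrix units.
Thus $\|V_j(X)\|_{p'}\le\|V_j(X)\|_2\le\|X\|_2\le\|X\|_p$.
The Plancherel bound $\|T_{1,0}\|_{2\to2}\le1$ and \eqref{eq:kernel} give $q^{j-1}|c_{0,j}|\le1$, and also $|c_{0,j}|\le1$.
So the $j$th term has norm at most $\min\{q^{\sigma(j-1)},q^{(1-\sigma)(1-j)}\}$, which is summable over $\bZ$.
\end{proof}

\begin{theorem}\label{thm:main}
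Suppose that $0<q<1$, $1<p<2$ and $0<\theta<1$.
Then the real quantum $az+b$ group satisfies $H_{p,\theta}(\bG)<1$.
\end{theorem}
\begin{proof}
Put $\sigma=2/p'\in(0,1)$ and $w_0=\theta(1-\sigma)$.
By \eqref{eq:FT} and Proposition~\ref{prop:contraction}, we have $H_{p,\theta}(\bG)=\|T_{\sigma,w_0}\|_{p\to p'}\le1$.
Suppose that equality holds.
The Hahn--Banach theorem gives a linear functional $L$ on $\cB(S_p,S_{p'})$ with
\[
 \|L\|=L(T_{\sigma,w_0})=1.
\]

We first show that $L(A_\sigma)=1$.
Put $B_n=T_{\sigma,0}P_n$, so that $B_0=A_\sigma$ and $T_{\sigma,w}P_n=q^{-nw}B_n$.
Proposition~\ref{prop:contraction} at $w=0$ and $w=1-\sigma$ gives $\|B_n\|_{p\to p'}\le\min\{1,q^{n(1-\sigma)}\}$.
Hence $T_{\sigma,w}=\sum_nq^{-nw}B_n$ in norm for $0<\Re w<1-\sigma$.
The Laurent series
\[
 \Phi(\zeta)=\sum_{n\in\bZ}L(B_n)\zeta^n,\qquad1<|\zeta|<q^{\sigma-1},
\]
therefore converges and satisfies $\Phi(q^{-w})=L(T_{\sigma,w})$.
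So $|\Phi|\le1$ on the annulus, while $\Phi(q^{-w_0})=1$.
By the maximum principle $\Phi\equiv1$, and its constant term is $L(A_\sigma)=1$.

Next we show that $L(V_j)=0$ for each $j$.
Choose $\eta\in\T$ with $\eta L(V_j)=|L(V_j)|$.
For $\varepsilon>0$, consider the family
\[
 z\longmapsto A_z+\eta\,\delta_j\,\varepsilon^zV_j.
\]
On $\Re z=0$, the coefficient of $V_j$ has modulus at most $|c_{0,j}|+\delta_j=1$, and the other coefficients also have modulus at most one.
So the $1\to\infty$ norm is at most one, by Lemma~\ref{lem:zero}(1).
On $\Re z=1$, the $2\to2$ norm is at most $1+\varepsilon$, because $A_z=T_{z,0}P_0$ and $V_j$ are contractions of $S_2$.
Proposition~\ref{prop:stein} yields
\begin{equation}\label{eq:perturb}
 \|A_\sigma+\eta\,\delta_j\,\varepsilon^\sigma V_j\|_{p\to p'}\le1+\varepsilon.
\end{equation}
Applying $L$ gives $1+\delta_j\varepsilon^\sigma|L(V_j)|\le1+\varepsilon$, that is, $\delta_j|L(V_j)|\le\varepsilon^{1-\sigma}$.
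Let $\varepsilon\to0$.
Since $\delta_j>0$ by Lemma~\ref{lem:zero}(2), we get $L(V_j)=0$.

By Lemma~\ref{lem:zero}(3), we may apply $L$ to \eqref{eq:A} term by term at $z=\sigma$.
This gives $L(A_\sigma)=0$, a contradiction.
\end{proof}

\begin{remark}
The argument can be made effective.
Write $H=H_{p,\theta}(\bG)$ and choose $L$ of norm one with $L(T_{\sigma,w_0})=H$.
Harnack's inequality for $1-\Re\Phi$, averaged over the circle $|\zeta|=q^{-w_0}$, gives $1-\Re L(A_\sigma)\le C(1-H)$, where $C$ depends only on the annulus and this circle.
Taking $\varepsilon=C(1-H)$ in \eqref{eq:perturb} gives $\delta_j|L(V_j)|\le2\varepsilon^{1-\sigma}$.
Hence
\[
 1-\varepsilon\le\sum_{j\in\bZ}q^{\sigma(j-1)}|c_{0,j}|\min\{1,\,2\varepsilon^{1-\sigma}/\delta_j\}.
\]
The right side tends to zero with $\varepsilon$, so this bounds $1-H$ from below.
\end{remark}

\section{Scaling convolution and Young's inequality}

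In this section, we recover \cite[Theorem 9.6 and Corollary 9.7]{WY} from Theorem~\ref{thm:main}.
The use of H\"older's inequality and of matrix units as test elements follows that paper.

Let $1<p,s<2$ and $2\le r<\infty$ satisfy $1+1/r=1/p+1/s$.
For $\boldsymbol\theta\in[0,1]^3$, the scaling convolution $\mathsf C^{\boldsymbol\theta}_{p,s}:S_p\times S_s\to S_r$ of Young Region~II is defined by
\begin{equation}\label{eq:conv}
 \Tr\bigl(\mathsf C^{\boldsymbol\theta}_{p,s}(X,Y)Z^*\bigr)
 =\Tr\bigl(\cF_p^{(\theta_1)}(X)\,\cF_s^{(\theta_2)}(Y)\,\cF_{r'}^{(\theta_3)}(Z)^*\bigr),\qquad Z\in S_{r'}.
\end{equation}
Since $1/p'+1/s'+1/r=1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|\mathsf C^{\boldsymbol\theta}_{p,s}\|\le H_{p,\theta_1}(\bG)\,H_{s,\theta_2}(\bG)\,H_{r',\theta_3}(\bG)\le1.
\end{equation}
Let $X,Y,Z$ be matrix units of degrees $n_1,n_2,n_3$.
By \eqref{eq:kernel}, the trace in \eqref{eq:conv} vanishes unless $n_3=n_1+n_2$.
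In that case $\boldsymbol\theta$ enters only through the factor $q^{-2(\alpha n_1+\beta n_2)}$, where
\[
 (\alpha,\beta)=(\kappa_p\theta_1+\kappa_{r'}\theta_3,\ \kappa_s\theta_2+\kappa_{r'}\theta_3).
\]
So the convolution depends only on this \emph{effective parameter}.
Its range $\Omega_{p,s}$ is a hexagon if $r>2$ and a rectangle if $r=2$.

\begin{lemma}\label{lem:peak}
Suppose that $1<u\le2$ and $\theta\in\{0,1\}$.
For $n,d\in\bZ$ there are a matrix unit $X_{n,d}$ and a scalar $\gamma_n$ such that, as $(2\theta-1)n\to+\infty$,
\[
 |\gamma_n|\to1,\qquad
 \sup_d\bigl\|\cF_u^{(\theta)}(X_{n,d})-\gamma_n|e_{d+n,0}\rangle\langle e_{d,0}|\bigr\|_{u'}\to0.
\]
In particular, $H_{u,0}(\bG)=H_{u,1}(\bG)=1$.
\end{lemma}
\begin{proof}
Take $X_{n,d}=E^n_{0,d,j}$, with $j=n+1$ if $\theta=0$ and $j=1$ if $\theta=1$.
By \eqref{eq:FT} and \eqref{eq:kernel}, the coefficient of $|e_{d+n,0}\rangle\langle e_{d,0}|$ in its transform is $\gamma_n=c_{n,n+1}$ or $\gamma_n=q^{-n}c_{n,1}$, respectively.
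The transform has norm at most one, and it has at most one nonzero entry in each row and each column.
So its other entries form a matrix of norm at most $(1-|\gamma_n|^{u'})^{1/u'}$.
It remains to show that $|\gamma_n|\to1$.

Let $\theta=0$ and $n=-m$ with $m\ge1$.
The first $m$ factors of $f_{1-m}$ in \eqref{eq:f} multiply to $\zeta^{-m}$, so $f_{1-m}(\zeta)=\zeta^{-m}f_{1+m}(\zeta)$.
Since $f_{1+m}\to1$ uniformly on $\T$, we get $\gamma_n=c_{0,1+m}\to1$.

Let $\theta=1$.
The function $(1+q\zeta)f_1(\zeta)$ is holomorphic on $0<|\zeta|<q^{-3}$ and equals one at $\zeta=-1/q$.
Thus $f_1(\zeta)-(1+q\zeta)^{-1}$ is holomorphic there.
Cauchy's estimate on $|\zeta|=q^{-2}$ gives $c_{n,1}=(-q)^n+O(q^{2n})$ as $n\to+\infty$, so $|\gamma_n|\to1$.
\end{proof}

\begin{corollary}
For the real quantum $az+b$ group and $p,s,r$ as above, $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|=1$ if the effective parameter is a vertex of $\Omega_{p,s}$, and $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|<1$ otherwise.
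\end{corollary}
\begin{proof}
Write $(p_1,p_2,p_3)=(p,s,r')$.
A point of $\Omega_{p,s}$ that is not a vertex is the midpoint of two distinct points of $\Omega_{p,s}$.
Choose preimages of these two points in $[0,1]^3$.
They differ in some coordinate $i$ with $\kappa_{p_i}>0$.
Their midpoint $\boldsymbol\theta$ represents the given point, and it has $0<\theta_i<1$ with $1<p_i<2$.
Theorem~\ref{thm:main} and \eqref{eq:holder} give $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|<1$.

Now fix a vertex.
The linear forms whose maximum on $\Omega_{p,s}$ is attained only at this vertex make up a nonempty open cone.
Choose such a form $n_1\alpha+n_2\beta$ for which $n_1$, $n_2$ and $n_3=n_1+n_2$ are nonzero integers.
It equals $\sum_i\kappa_{p_i}n_i\theta_i$.
So the vertex is represented by $\theta_i=1$ for $n_i>0$ and $\theta_i=0$ for $n_i<0$.
For $i=1,2,3$, apply Lemma~\ref{lem:peak} to $(p_i,\theta_i)$, with $(n,d)$ equal to $(Nn_1,Nn_2)$, $(Nn_2,0)$ and $(Nn_3,0)$, respectively.
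This gives matrix units $X_N,Y_N,Z_N$.
Up to unimodular scalars and errors that vanish in norm as $N\to\infty$, their transforms are
\[
 |e_{Nn_3,0}\rangle\langle e_{Nn_2,0}|,\qquad
 |e_{Nn_2,0}\rangle\langle e_{0,0}|,\qquad
 |e_{Nn_3,0}\rangle\langle e_{0,0}|.
\]
The third is the product of the first two.
Hence the trace in \eqref{eq:conv} tends to one in modulus, and $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|=1$.
\end{proof}

\section*{Declaration of generative AI use}

This paper, including its proofs, was written by an AI system.
It has not been refereed.

\end{document}
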